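\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathfrak R}
\newcommand{\m}{\mathfrak m}
\newcommand{\I}{\mathfrak I}
\newcommand{\A}{\mathfrak A}
\newcommand{\C}{\mathfrak C}
\newcommand{\U}{\mathfrak U}
\newcommand{\bA}{\overline{\mathfrak A}}
\newcommand{\bC}{\overline{\mathfrak C}}
\newcommand{\bU}{\overline{\mathfrak U}}
\newcommand{\sS}{\mathsf S}
\newcommand{\sK}{\mathsf K}
\newcommand{\sF}{\mathsf F}
\newcommand{\sN}{\mathsf N}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sP}{\mathsf P}
\newcommand{\Dsi}{\mathsf D^{\mathsf{si}}}
\newcommand{\Dco}{\mathsf D^{\mathsf{co}}}
\newcommand{\Dfin}{\mathsf D^{\mathsf{abs}}_{\mathsf{fin}}}
\newcommand{\ot}{\otimes}
\newcommand{\ocn}{\odot}

\theoremstyle{plain}
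\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Compact generation and the derived socle]
{Compact generation of semiderived categories \\ via the derived socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Positselski's theorem that the semiderived
category of a weakly curved DG- or $\mathrm A_\infty$-algebra over a
pro-Artinian local ring has a single compact generator. The main step is
to recognize the semiacyclic modules as the kernel of one derived functor.
All four kinds of coefficients are covered, as is the companion theorem
for curved coalgebras. Conilpotent Koszul duality follows by comparing
the generators.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{}
A DG-algebra is a compact generator of its own derived category because
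it represents the cohomology functor. This argument breaks down in the
presence of curvature: the algebra is no longer a module over itself, and
the modules have no cohomology.

Suppose, however, that a curved DG-algebra $\A$ is topologically free
over a pro-Artinian local ring $\R$ and that its curvature vanishes modulo
the maximal ideal~$\m$. Then $\A$ is called a \emph{weakly curved
DG-algebra}, or \emph{wcDG-algebra}. The socle
$\soc M=\{x\in M\mid \m x=0\}$ of a curved module with discrete
coefficients is then a complex. Positselski~\cite{Pweak} used this to
define the \emph{semiderived category} of~$\A$, in four versions: the
modules may be discrete, cofree, contramodules, or free over~$\R$.

\subsection{}
Our subject is the compact generation theorem of that memoir
(see~\cite[Section~0.21]{Pweak}). It has three parts.
\begin{enumerate}
\item \emph{The four semiderived categories of a wcDG-algebra $\A$ are
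equivalent and have a single compact generator. With discrete coefficients,
$\A/\m\A$ is such a generator} \cite[Theorem~5.3.3,
Corollary~5.3.5]{Pweak}.
\item \emph{The coderived and contraderived categories of an $\R$-free
curved DG-coalgebra are compactly generated, by the objects corresponding
to comodules of finite length} \cite[Theorem~5.4.3,
Corollary~5.4.4]{Pweak}.
\item \emph{The semiderived category of a strictly unital weakly curved
$\mathrm A_\infty$-algebra, in each of its definitions, has a single
compact generator} \cite[Corollary~7.3.6]{Pweak}.
\end{enumerate}
These are Theorems~\ref{main}, \ref{coalgebra} and~\ref{ainfty} below. The
ring $\R$ need not be Noetherian or contain a field, and there are no
finiteness or boundedness conditions on the algebras. The conilpotent
Koszul duality \cite[Theorem~6.3.1]{Pweak} is obtained on the way, as
Theorem~\ref{koszul}.

\subsection{}
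The difficulty in~(1) is as follows. The semiderived category is the
quotient by the thick subcategory generated by two classes: the coacyclic
modules, and the cofree modules with acyclic socle. One has to know that
together they do not kill any cofree module whose socle has cohomology.

In~\cite{Pweak} this comes from Theorem~4.2.1, which compares the coderived
categories of cofree and of arbitrary modules. It is proved by factorizing
morphisms through coacyclic objects of the smaller category, using the
technique and two lemmas of~\cite[Section~1.5]{EP}. The later and more
general treatment in~\cite{Pedg} uses the same technique. Compactness is then
derived from an adjunction for change of coefficients
\cite[Section~5.1]{Pweak}, which rests on homotopy injective resolutions
\cite[Theorems~2.3.2, 2.6.2 and~4.3.1]{Pweak}. It is also pointed out in
\cite[proof of Theorem~5.3.3]{Pweak} that the generator represents the
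cohomology of the socle on cofree modules.

There are other approaches in special cases. Lowen and Van den
Bergh~\cite{LV} proposed a two-term generator over $k[[t]]$. Lehmann and
Lowen~\cite{LL} embedded the semiderived category over $k[t]/(t^{n+1})$
admissibly into a compactly generated category, by arguments which need a
principal maximal ideal. The compact generation theorems
of~\cite{Pedg,PS} concern coderived categories and assume local coherence.

\subsection{}
We do not compare the coderived categories at all. Instead, we apply the
socle to an injective resolution of a module~$M$, totalize by direct sums,
and take the cohomology $T(M)$. The horseshoe lemma gives long exact
sequences for~$T$, and $T$ commutes with direct sums and kills cones of
identity maps. Hence it kills the coacyclic modules. On cofree modules it
is the cohomology of the socle. This settles the difficulty, and~(1) can
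then be read off from the calculus of fractions.

Thus the factorization argument, the homotopy injective and projective
resolutions, and the change of coefficients all drop out. The proof of~(1)
is complete at the end of Section~2.

\subsection{}
The remaining ingredients are known, and we include their proofs. Totalized
resolutions are the derived functors of the second kind of \cite{HMS,PP}.
Lemmas~\ref{matlis} and~\ref{telescope} have counterparts in~\cite{Pweak}.
Descriptions of acyclic objects by extensions of contractible ones, akin
to Lemma~\ref{closure}, appear in \cite{Pedg,PS}. Section~3 follows
\cite{Pkoszul,Pweak}, with an argument due to Arinkin in
Lemma~\ref{arinkin}. Lemma~\ref{counit} adapts the proof of
\cite[Theorem~6.7]{Pkoszul}, and testing an equivalence on a generator is
the method of~\cite{Kel}.

From~\cite{Pweak} we take definitions only. Its other results, such as
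Theorem~4.2.1 for arbitrary curvature and the nonconilpotent duality, are
neither used nor reproved.

\section{Coefficients and Totalizations}

Throughout, $\R$ is a commutative, complete and separated topological local
ring with a base of open ideals $\I$ such that the rings $\R/\I$ are
Artinian. Its maximal ideal is $\m$ and its residue field is~$k$. Any
grading group $\Gamma$ as in \cite[Section~1.1]{PP} is allowed, and
``shifts'' means shifts by all elements of~$\Gamma$.

\subsection{Discrete modules and contramodules}
For a set $X$, put $\R[[X]]=\varprojlim_\I(\R/\I)[X]$. An
\emph{$\R$-contramodule} is an algebra over the monad $X\mapsto\R[[X]]$.
Contramodules form an abelian category in which kernels, cokernels and
products are those of the underlying groups. The \emph{free} contramodules
$\R[[X]]$ are projective. They form a tensor category with
$\R[[X]]\ot\R[[Y]]=\R[[X\times Y]]$, and the functor
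$\Hom^\R(\R[[X]],P)=P^X$ is exact in $P$ and preserves products. We write
$\overline P=P/\m P$, where $\m P$ is the image of $\m[[P]]\to P$.

An $\R$-module is \emph{discrete} if the annihilator of each element is
open. Discrete modules form a locally finite Grothendieck category whose
only simple object is~$k$. So its injective objects are the direct sums
$E^{(X)}$ of copies of the injective envelope $E$ of~$k$
\cite[Chapter~IV]{Gab}; they are called \emph{cofree}. Let ${}_\I M$ be the
submodule of $M$ annihilated by~$\I$. Then ${}_\I E$ is the injective
envelope of $k$ over $\R/\I$. By Matlis duality \cite[Theorem~18.6]{Mats},
it has finite length, its endomorphism ring is $\R/\I$, and
$\Hom_\R({-},E)$ is a self-duality of the discrete modules of finite
length. Passing to ind-objects identifies discrete modules with the
\emph{$\R$-comodules} of~\cite{Pweak}.

A free contramodule $F=\R[[X]]$ acts on discrete modules by the rule
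$$
 F\ocn M=\varinjlim\nolimits_\I\,(\R/\I)[X]\ot_{\R/\I}{}_\I M
 \simeq M^{(X)}.
$$
This functor of $M$ is exact and preserves direct sums.

\begin{lem}\label{matlis}
\textup{(a)} The functor $\Psi=\Hom_\R(E,{-})$ is an equivalence from cofree
modules to free contramodules. There are natural isomorphisms
$\Psi(F\ocn J)\simeq F\ot\Psi(J)$ and $\overline{\Psi(J)}\simeq\soc J$.

\textup{(b)} Direct summands and products of free contramodules are free,
and reduction modulo $\m$ commutes with such products.
\end{lem}

\begin{proof}
Part~(a): since ${}_\I E$ has finite length,
$$
 \Hom_\R(E,E^{(X)})
 =\varprojlim\nolimits_\I\Hom_\R({}_\I E,{}_\I E^{(X)})=\R[[X]].
$$
So morphisms $E^{(Y)}\to E^{(X)}$ and morphisms $\R[[Y]]\to\R[[X]]$ are
both given by $X\times Y$ matrices whose columns converge to zero. On
both sides, composition is the matrix product, tensoring is the Kronecker
product, and the functor to vector spaces reduces the entries modulo~$\m$.

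Part~(b): injective discrete modules are closed under summands and under
products in the category of discrete modules. Both $\Psi$ and
$\soc=\Hom_\R(k,{-})$ preserve these operations.
\end{proof}

\subsection{Coacyclic objects}\label{coacyclic}
Let $(\A,d,h)$ be a CDG-algebra and $\C$ a CDG-coalgebra in the tensor
category of free graded contramodules; see \cite[Sections~3.1
and~4.1]{Pkoszul} for the axioms and signs. There are DG-categories of
\begin{itemize}
\item discrete CDG-modules and CDG-comodules, with structure maps
$\A\ocn M\to M$ and $M\to\C\ocn M$;
\item $\R$-contramodule CDG-modules and CDG-contramodules, with structure
maps $P\to\Hom^\R(\A,P)$ and $\Hom^\R(\C,P)\to P$.
\end{itemize}
In each case the closed morphisms of degree zero form an abelian category,
and exact sequences and resolutions are taken there. Kernels and
cokernels are computed on the underlying graded objects. So are direct sums
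in the first line and products in the second. The word ``dually'' will mean
passing from the first line to the second, reversing the arrows and
replacing sums, cofree modules and $\soc$ by products, free contramodules
and reduction. We write $\Tot$ for totalization by direct sums, or dually
by products.

An object is \emph{absolutely acyclic} if it lies in the thick subcategory
of the homotopy category generated by the totalizations of short exact
sequences. Closing under direct sums as well gives the \emph{coacyclic}
objects, and the quotient by these is the \emph{coderived category}.
Dually, one has \emph{contraacyclic} objects and the \emph{contraderived
category}. The same definitions can be made within the categories of
$\R$-cofree or $\R$-free objects.

By Lemma~\ref{matlis}, $\Psi$ identifies the DG-categories of $\R$-cofree and
$\R$-free CDG-modules, and likewise for CDG-comodules. The same holds for
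CDG-contramodules, the $\R$-cofree ones being defined by means of the right
adjoint of $\C\ocn{-}$, which $\Psi$ takes to $\Hom^\R(\C,{-})$. These
identifications preserve short exact sequences, since those split over~$\R$.

\begin{lem}\label{telescope}
If $0\to K^0\to K^1\to\dotsb$ is exact, then $\Tot K^\bullet$ is coacyclic.
If all $K^n$ are $\R$-cofree, it is coacyclic within the category of
$\R$-cofree objects. The dual assertions also hold.
\end{lem}

\begin{proof}
If two terms of a short exact sequence are coacyclic, so is the third. Put
$Z^n=\ker(K^n\to K^{n+1})$ and
$X_n=\Tot(K^0\to\dotsb\to K^{n-1}\to Z^n)$. Then $X_0=0$ and $X_{n+1}/X_n$
is contractible, so all $X_n$ are coacyclic. Now use the exact sequence
$$\textstyle
 0\to\bigoplus_n X_n\to\bigoplus_n X_n\to\Tot K^\bullet\to0.
$$
If all $K^n$ are cofree, then so are all $Z^n$, by induction. In the dual
case the $X_n$ form a tower of surjections with limit $\Tot K_\bullet$, and
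the sequence $0\to\Tot K_\bullet\to\prod_n X_n\to\prod_n X_n\to0$ is exact.
\end{proof}

\begin{lem}\label{closure}
Let $\sN$ be a class of objects closed under shifts, direct sums and direct
summands. Assume that $\sN$ contains $\cone(\id_M)$ for every $M$, and
contains the third term of a short exact sequence whenever it contains the
other two. Then $\sN$ is a thick subcategory of the homotopy category and
contains the coacyclic objects. The dual assertion also holds.
\end{lem}

\begin{proof}
A contractible object $M$ is a summand of $\cone(\id_M)$, so it lies
in~$\sN$. For a closed morphism $f\colon L\to M$ there is an exact sequence
$0\to M\to\cone(f)\to L[1]\to0$. Hence $\sN$ is closed under cones and
homotopy equivalences. Finally, the totalization of an exact sequence
$0\to K\to L\to M\to0$ has a subobject $\cone(\id_K)$ with quotient
$\cone(\id_M)$, up to shifts.
\end{proof}

\subsection{Verdier quotients}
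Let $\sK$ be a triangulated category, $\sS$ a thick subcategory, and $\sF$
a full triangulated subcategory. We use the following standard facts; see
\cite[Section~10.2]{KS} and \cite[Corollary~3.2.11]{Nee}.
\begin{itemize}
\item[(V1)] If every object of $\sK$ has a morphism to an object of $\sF$
with cone in $\sS$, then $\sF/(\sF\cap\sS)\to\sK/\sS$ is an equivalence.
The same holds with ``from'' in place of ``to''.
\item[(V2)] This functor is fully faithful if every morphism from an object
of $\sF$ to an object of $\sS$ factors through an object of $\sF\cap\sS$.
\item[(V3)] If $\sK$ has direct sums and $\sS$ is closed under them, then
$\sK\to\sK/\sS$ preserves direct sums.
\end{itemize}
An object $L$ is \emph{compact} if $\Hom(L,{-})$ preserves direct sums. A
set of compact objects \emph{generates} if every nonzero object receives a
nonzero morphism from a shift of one of them. The usual cellular tower
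then builds every object from the generators by shifts, sums and cones. In
particular, morphisms between any two objects form a set as soon as
morphisms out of the generators do.

\section{Compact Generator for wcDG-Modules}

Let $\A$ be a wcDG-algebra, that is, assume $h\in\m\A$. Then $\bA=\A\ocn k$
is a discrete CDG-module over~$\A$. For any discrete CDG-module $M$,
evaluation at the unit is an isomorphism of complexes
\begin{equation}\label{socle}
 \Hom_\A(\bA,M)\simeq\soc M.
\end{equation}

The \emph{semiderived category} of $\R$-cofree modules is the quotient of
their homotopy category by the modules with acyclic socle. A discrete module
is \emph{semiacyclic} if it lies in the thick subcategory generated by the
coacyclic modules and the $\R$-cofree modules with acyclic socle. The
quotient by the semiacyclic modules is the semiderived category $\Dsi(\A)$
of discrete modules. The definitions for $\R$-free and $\R$-contramodule
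coefficients are dual.

\subsection{The derived socle}
As in \cite{Pedg}, let $\A[\delta]=\A\oplus\A\delta$ be the $\R$-free graded
algebra with $\deg\delta=1$ and the relations
$$
 \delta a-(-1)^{|a|}a\delta=d(a),\qquad \delta^2=h.
$$
CDG-modules over $\A$ are graded modules over $\A[\delta]$. So the discrete
ones form a Grothendieck category, generated by the shifts of
$\A[\delta]\ocn\R/\I$, and there are enough injectives. These are
$\R$-cofree, because the forgetful functor to graded discrete $\R$-modules
has the exact left adjoint $\A[\delta]\ocn{-}$.

Choose an injective resolution $M\to I^\bullet$ in this category, and put
$$
 T(M)=H^*(\soc\Tot I^\bullet)=H^*(\Tot\soc I^\bullet).
$$
The module $\Tot I^\bullet$ is $\R$-cofree, and by Lemma~\ref{telescope},
\begin{equation}\label{replacement}
 \text{the cone of }\ M\to\Tot I^\bullet\ \text{ is coacyclic.}
\end{equation}
A morphism of modules lifts to their resolutions uniquely up to chain
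homotopy, and a chain homotopy totalizes to a homotopy. Thus $T$ is an
additive functor commuting with shifts.

\begin{prop}\label{key}
A discrete module $M$ is semiacyclic if and only if $T(M)=0$. Semiacyclic
modules are closed under direct sums, and an $\R$-cofree module is
semiacyclic if and only if its socle is acyclic. The dual assertions
also hold.
\end{prop}

\begin{proof}
First we show that any resolution $M\to J^\bullet$ by $\R$-cofree modules
computes~$T(M)$. The cone of a comparison map $J^\bullet\to I^\bullet$ is a
bounded below exact complex of injective discrete $\R$-modules. It splits
over $\R$, so it stays exact after applying $\soc$. The totalization of the
result is acyclic by Lemma~\ref{telescope} for $\A=\R=k$. This proves the
claim, which has three consequences.
\begin{enumerate}
\item[(i)] $T(J)=H^*(\soc J)$ for an $\R$-cofree module $J$, since $J$ is its
own resolution.
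\item[(ii)] $T$ commutes with direct sums, since a direct sum of $\R$-cofree
resolutions is an $\R$-cofree resolution.
\item[(iii)] $T(\cone(\id_M))=0$, since the modules $\cone(\id_{I^n})$ form
an $\R$-cofree resolution with contractible totalization.
\end{enumerate}
By the horseshoe lemma, a short exact sequence of modules lifts to a
termwise split short exact sequence of injective resolutions. It stays
exact under $\soc$ and $\Tot$, so it gives a long exact sequence for~$T$.

Lemma~\ref{closure} now applies to the class of all $M$ with $T(M)=0$. This
class is thick and contains the coacyclic modules. By~(i), it contains all
the semiacyclic modules. Conversely, if $T(M)=0$, then $\Tot I^\bullet$ is
cofree with acyclic socle, so $M$ is semiacyclic by~\eqref{replacement}.
The second sentence of the proposition follows from (ii) and~(i).

In the dual case there are enough projectives of the form $\A[\delta]\ot F$
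with $F$ free, and they are $\R$-free. For a projective resolution
$Q_\bullet\to P$, put $T(P)=H^*(\Tot\overline{Q_\bullet})$. Products of
contramodules are exact. By Lemma~\ref{matlis}(b), products of free
contramodules are free and commute with reduction. So the argument applies
with the arrows reversed.
\end{proof}

\subsection{Compact generation}

\begin{thm}\label{main}
The four semiderived categories of a wcDG-algebra $\A$ are equivalent, and
$\bA=\A/\m\A$ is a compact generator of\/ $\Dsi(\A)$.
\end{thm}

\begin{proof}
By \eqref{replacement}, Proposition~\ref{key} and~(V1), the inclusion of
$\R$-cofree modules into discrete ones induces an equivalence of
semiderived categories. Dually, so does the inclusion of $\R$-free modules
into $\R$-contramodule ones. The functor $\Psi$ identifies the $\R$-cofree
and $\R$-free versions, as it takes socles to reductions.

Let $J$ be $\R$-cofree. The group $\Hom_{\Dsi(\A)}(\bA,J)$ is the filtered
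colimit of the groups $H^0\Hom_\A(\bA,M)=H^0(\soc M)$ over the homotopy
classes of morphisms $s\colon J\to M$ with semiacyclic cone.
By~\eqref{replacement}, those with $M$ cofree are cofinal. For these, the
cone is cofree and semiacyclic, so $\soc s$ is a quasi-isomorphism by
Proposition~\ref{key}. Therefore
$$
 \Hom_{\Dsi(\A)}(\bA,J)=H^0(\soc J).
$$
Every object of $\Dsi(\A)$ is isomorphic to a cofree module. By~(V3), direct
sums in $\Dsi(\A)$ are computed as direct sums of such modules, and these
are again cofree. Since $H^0\soc$ preserves direct sums, $\bA$ is compact.
If there are no nonzero morphisms from the shifts of $\bA$ to $J$, then
$\soc J$ is acyclic and $J=0$ in $\Dsi(\A)$.
\end{proof}

\section{Compact Generators for CDG-Comodules and CDG-Contramodules}

Let $\C$ be any $\R$-free CDG-coalgebra. Denote by $\Dco(\C)$ the coderived
category of discrete CDG-comodules.

\subsection{Resolutions}
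Let $\sJ$ be the DG-category of CDG-comodules whose underlying graded
comodule is $\C\ocn V$ with $V$ cofree. Let $\sP$ be the DG-category of
CDG-contramodules whose underlying graded contramodule is $\Hom^\R(\C,F)$
with $F$ free. Both have shifts and cones. The first is closed under direct
sums, and the second under products, by Lemma~\ref{matlis}(b).

\begin{prop}\label{resolutions}
The DG-categories $\sJ$ and $\sP$ are equivalent. Their homotopy category is
equivalent to the coderived categories of discrete, $\R$-cofree and $\R$-free
CDG-comodules, and to the contraderived categories of $\R$-contramodule,
$\R$-free and $\R$-cofree CDG-contramodules. For $J\in\sJ$ and any discrete
CDG-comodule $M$, one has
$$
 \Hom_{\Dco(\C)}(M,J)=H^0\Hom_\C(M,J).
$$
\end{prop}

\begin{proof}
Since $\Hom_\C(M,\C\ocn V)=\Hom_\R(M,V)$, the functor $\Hom_\C({-},J)$ is
exact. It takes sums to products, so it takes coacyclic comodules to acyclic
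complexes. This gives the displayed formula, and shows that a coacyclic
object of $\sJ$ is contractible.

The construction of $\A[\delta]$ involves only finite sums of composites of
the structure maps, so it can be made in the opposite tensor category. It
gives an $\R$-free graded coalgebra $\C^\delta$ whose graded comodules and
contramodules are the CDG-comodules and CDG-contramodules over~$\C$. As a
graded $\C$-comodule on either side, $\C^\delta$ is the direct sum of $\C$
and a shift of~$\C$.

An embedding of $M$ into a cofree graded $\R$-module $V$ therefore gives an
embedding of CDG-comodules $M\to\C^\delta\ocn V$, whose target lies
in~$\sJ$. Iterating and totalizing, we get a morphism from $M$ to an object
of $\sJ$ with coacyclic cone, by Lemma~\ref{telescope}. If $M$ is
$\R$-cofree, all of this takes place among $\R$-cofree comodules. By~(V1)
and~$\Psi$, the three coderived categories are equivalent to $H^0(\sJ)$.
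Dually, the surjections $\Hom^\R(\C^\delta,F)\to P$ show that the three
contraderived categories are equivalent to $H^0(\sP)$.

Finally, use $\Psi$ to write the objects of $\sJ$ as $\C\ot F$. Comodule maps
$\C\ot F\to\C\ot F'$ and contramodule maps
$\Hom^\R(\C,F)\to\Hom^\R(\C,F')$ are both given by elements of
$\Hom^\R(\C,\Hom^\R(F,F'))$, composed by convolution. A differential on
either $\C\ot F$ or $\Hom^\R(\C,F)$ differs from the one induced by $d_\C$
by such an element $\theta$ of degree~$1$, with $F'=F$. In both cases the
curvature equation says that $\theta$ is a twisting cochain, and the
differential on morphisms is the one induced by $d_\C$, twisted by $\theta$
and~$\theta'$. Hence $\sJ\simeq\sP$.
\end{proof}

\subsection{Comodules of finite length}
Length will mean total length as a graded $\R$-module. Every discrete
CDG-comodule $M$ is the directed union of its CDG-subcomodules of finite
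length. Indeed, let $V\subset M$ be a graded $\R$-submodule of finite
length. The preimage of $\C^\delta\ocn V$ under the coaction
$M\to\C^\delta\ocn M$ is a subcomodule by coassociativity, and it is
contained in $V$ by the counit axiom. These preimages exhaust $M$, because
the $\C^\delta\ocn V$ exhaust $\C^\delta\ocn M$.

\begin{lem}\label{arinkin}
If $J\in\sJ$ and $\Hom_\C(L,J)$ is acyclic for every simple
CDG-comodule~$L$, then $J$ is contractible.
\end{lem}

\begin{proof}
We follow Arinkin's argument in \cite[Section~3.11]{Pkoszul}. By Zorn's
lemma there is a maximal pair $(N,t)$, where $N\subset J$ is a
CDG-subcomodule and $t$ is a null-homotopy of its inclusion. If $N\ne J$,
choose $N'\supset N$ with $N'/N$ simple. Extend $t$ to a graded comodule
map $t'\colon N'\to J$, using the exactness of $\Hom_\C({-},J)$. The
inclusion of $N'$ minus $d(t')$ is a cocycle in $\Hom_\C(N'/N,J)$, so it
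equals $d(s)$ for some $s$ in this complex. The pair $(N',t'+s)$
contradicts maximality.
\end{proof}

Let $\Dfin$ be the absolute derived category of CDG-comodules of finite
length.

\begin{thm}\label{coalgebra}
CDG-comodules of finite length are compact in $\Dco(\C)$, and the simple
ones generate it. So all the categories in Proposition~\ref{resolutions} are
compactly generated. The functor $\Dfin\to\Dco(\C)$ is fully faithful.
\end{thm}

\begin{proof}
If $L$ has finite length, then $\Hom_\C(L,{-})$ preserves direct sums. So $L$
is compact by Proposition~\ref{resolutions} and~(V3). Generation is
Lemma~\ref{arinkin}.

For the last assertion, fix $L$ of finite length and put
$$
 T_L(M)=\varinjlim\nolimits_{M'}\Hom^*_{\Dfin}(L,M'),
$$
where $M'$ runs over the CDG-subcomodules of finite length in~$M$. This
functor preserves direct sums and kills cones of identity maps. It takes
short exact sequences to long exact ones, since every short exact sequence
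is a directed union of short exact sequences of finite length. By
Lemma~\ref{closure}, $T_L(M)=0$ for every coacyclic~$M$. So a closed morphism
$L\to M$ vanishes in $\Hom_{\Dfin}(L,M')$ for some $M'$ containing its
image. Up to homotopy, it then factors through an object that is zero
in~$\Dfin$. Taking $L=M$ shows that coacyclic comodules of finite length are
zero in $\Dfin$, and (V2) finishes the proof.
\end{proof}

\section{Koszul Duality and Weakly Curved $\mathrm A_\infty$-Modules}

\subsection{Twisting cochains}\label{twisting}
Assume now that $\bC$ is \emph{conilpotent}. This means that there is a
coaugmentation $w\colon k\to\bC$ with $dw=0=hw$, and that each element of
$\bC/w(k)$ is killed by an iterated comultiplication. Through $w$, the field
$k$ becomes a discrete CDG-comodule over~$\C$.

Let $\A$ be a wcDG-algebra and $\tau\colon\C\to\A$ a twisting cochain
\cite[Section~6.2]{Pkoszul} with $\bar\tau w=0$. For a discrete $\A$-module
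$M$ and a discrete $\C$-comodule $N$, let $G(M)=\C\ocn M$ and $F(N)=\A\ocn N$
carry the differentials
\begin{align*}
 d(c\ot x)&=dc\ot x+(-1)^{|c|}c\ot dx
   +(-1)^{|c_{(1)}|}c_{(1)}\ot\tau(c_{(2)})x,\\
 d(a\ot y)&=da\ot y+(-1)^{|a|}a\ot dy
   -(-1)^{|a|}a\tau(y_{(-1)})\ot y_{(0)}.
\end{align*}
The DG-functor $F$ is left adjoint to $G$, both complexes of morphisms
being $\Hom_\R(N,M)$ with the twisted differential. Both functors are
exact and preserve direct sums. Moreover, $F(k)=\bA$.

The universal example is the cobar construction
$\U=\bigoplus_{n\ge0}\C_+[-1]^{\ot n}$, where $\C_+$ is the kernel of the
counit~$\varepsilon$. We form it with a section $\R\to\C$ of $\varepsilon$
lifting~$w$, so that $\U$ is a wcDG-algebra. Its twisting cochain vanishes on
this section and maps $\C_+$ identically to the generators. A general $\tau$
is called \emph{acyclic} if the induced morphism of DG-algebras $\bU\to\bA$
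is a quasi-isomorphism.

For $\A=\U$, the functor $G$ gives a bijection between the CDG-module
structures on a graded discrete module $M$ and the CDG-comodule structures
on $\C\ocn M$. Indeed, either structure is a twisting cochain from $\C$ to
the endomorphisms of~$M$. Its value on the section is the differential of
$M$, and its restriction to $\C_+$ is the action of the generators. The same
holds for CDG-contramodule structures on $\Hom^\R(\C,P)$.

\begin{lem}\label{contractible}
An $\R$-cofree $\A$-module $M$ is semiacyclic if and only if $G(M)$ is
contractible.
\end{lem}

\begin{proof}
A simple CDG-comodule equals its socle, so it is a comodule over~$\bC$. By
conilpotence, its elements $x$ with coaction $w(1)\ot x$ form a nonzero
complex. Any nonzero homogeneous cocycle in it spans a CDG-subcomodule. So
the simple CDG-comodules are the shifts of~$k$. Now $G(M)\in\sJ$, and
$\Hom_\C(k,G(M))=\soc M$ by adjunction and~\eqref{socle}. Apply
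Lemma~\ref{arinkin}.
\end{proof}

\begin{lem}\label{counit}
For $\A=\U$, the adjunction morphism $FG(M)\to M$ is an $\R$-split
surjection with contractible kernel.
\end{lem}

\begin{proof}
The morphism is $u\ot c\ot x\mapsto\varepsilon(c)ux$, which is clearly
$\R$-split. Its kernel $Z$ contains the graded $\U$-submodule
$L=\U\ocn\C_+\ocn M$, and $Z/L$ is the kernel of the action $\U\ocn M\to M$.
The differential induces the $\U$-linear map
$$
 L\to Z/L,\qquad u\ot c\ot x\longmapsto
 (-1)^{|u|}\bigl(u\ot\tau(c)x-u\tau(c)\ot x\bigr).
$$
This map is bijective, by the standard two-term resolution of a module over
a tensor algebra. Let $t\colon Z\to Z/L\to L\subset Z$ be given by its
inverse. Then $dt+td$ induces the identity on $L$ and on $Z/L$. So $Z$ has
a null-homotopic automorphism.
\end{proof}

\begin{thm}\label{koszul}
If $\tau$ is acyclic, then $F$ and $G$ induce mutually inverse equivalences
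between $\Dco(\C)$ and $\Dsi(\A)$. The same holds for the twisted tensor
products with $\R$-free coefficients, and for the twisted\/ $\Hom$ functors
between modules and CDG-contramodules with $\R$-contramodule or $\R$-cofree
coefficients. These four equivalences agree under the identifications of
Theorem~\ref{main} and Proposition~\ref{resolutions}.
\end{thm}

\begin{proof}
Both $F$ and $G$ preserve coacyclicity. By Lemma~\ref{contractible}, $G$ takes
semiacyclic modules to coacyclic comodules. So they descend to an adjoint
pair of functors preserving direct sums. Since $F(k)=\bA$ is a generator,
$G$ reflects isomorphisms. It therefore suffices to show that the unit
$N\to GF(N)$ is invertible. By Theorem~\ref{coalgebra}, $k$ is a compact
generator of $\Dco(\C)$, so we may take $N=k$.

For $\A=\U$, the induced functor $G$ is fully faithful by Lemma~\ref{counit}.
Its image contains all the objects of $\sJ$, so it is an equivalence. In
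particular, the unit $k\to\bC\ot_k\bU$ is invertible. For a general~$\A$, the
unit is the composite $k\to\bC\ot_k\bU\to\bC\ot_k\bA$, with the twisted
differentials. The cone of the second arrow is obtained by applying $G$ to
the acyclic $\bU$-module $\cone(\bU\to\bA)$. It is contractible by
Lemma~\ref{contractible} for the ground ring~$k$. This proves the first
assertion.

Restricting to cofree coefficients and applying $\Psi$ gives the pair of
functors $\C\ot^\tau{-}$ and $\A\ot^\tau{-}$ on $\R$-free objects. The
adjoint functors $\Hom^\tau(\C,{-})$ and $\Hom^\tau(\A,{-})$ are exact and
preserve products, hence contraacyclicity. For $\R$-free $M$, the objects
$\Hom^\tau(\C,M)$ and $\C\ot^\tau M$ are given by the same twisting
cochain~$\theta$, so they correspond under $\sP\simeq\sJ$. Thus
$\Hom^\tau(\C,{-})$ descends to the same equivalence, and its adjoint is
the inverse. Restricting to free coefficients and applying $\Psi^{-1}$
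gives the last pair.
\end{proof}

\subsection{Semiderived category of $\mathrm A_\infty$-modules}
Let $\A$ be an $\R$-free strictly unital curved $\mathrm A_\infty$-algebra
with $m_0\in\m\A$. We may assume $\A\ne0$, as otherwise all the modules
vanish. Then the unit is nonzero modulo $\m$, so $\A=\R\oplus\A_+$. The two
components of the operations on $\A_+$ give a differential and a curvature
on the tensor coalgebra $\C=\bigoplus_{n\ge0}\A_+[1]^{\ot n}$. Its reduction
is conilpotent, since $m_0\in\m\A$. Let $\U$ be the cobar construction
of~$\C$.

As over a field \cite[Sections~7.2--7.3]{Pkoszul}, the defining identities
for modules and morphisms can be rewritten as follows. A strictly unital
$\mathrm A_\infty$-module structure on a discrete module $M$ is a
CDG-comodule structure on $\C\ocn M$, that is, a CDG-module structure
over~$\U$. The $\mathrm A_\infty$-morphisms are the comodule morphisms
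$G(M)\to G(M')$, and the strict morphisms are the $\U$-linear maps. For
contramodule coefficients one uses $\Hom^\R(\C,P)$ instead. A
\emph{semi-isomorphism} of $\R$-cofree (or $\R$-free) modules is a closed
morphism inducing a quasi-isomorphism of the socles (or reductions).

The next theorem lists all the definitions of the semiderived category
of~$\A$ given in \cite[Theorems~7.3.1 and~7.3.2]{Pweak}. The coefficients are
$\R$-cofree or $\R$-free in (a), (b) and~(d).

\begin{thm}\label{ainfty}
Each of the following categories of strictly unital
$\mathrm A_\infty$-modules is equivalent to $\Dsi(\U)$, and so has a single
compact generator:

\textup{(a)} the homotopy category of $\mathrm A_\infty$-morphisms;

\textup{(b)} the homotopy category of strict morphisms, modulo either the
semiacyclic or the absolutely acyclic modules;

\textup{(c)} for discrete \textup(resp., contramodule\textup) coefficients,
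the homotopy category of either strict or $\mathrm A_\infty$-morphisms,
modulo the triangulated subcategory generated under direct sums
\textup(resp., products\textup) by the totalizations of strict short exact
sequences;

\textup{(d)} the category of closed strict morphisms with the
semi-isomorphisms inverted, and the category of closed
$\mathrm A_\infty$-morphisms with either the semi-isomorphisms or the strict
homotopy equivalences inverted.
\end{thm}

\begin{proof}
The free and cofree cases are identified by~$\Psi$.

Part~(a): this category is $H^0(\sJ)\simeq\Dco(\C)$, which is equivalent to
$\Dsi(\U)$ by Theorem~\ref{koszul}.

Part~(b): the first quotient is covered by Theorem~\ref{main}. Absolutely
acyclic modules are semiacyclic. Conversely, let $M$ be cofree and
semiacyclic. By Lemmas~\ref{contractible} and~\ref{counit}, the exact
sequence $0\to Z\to FG(M)\to M\to0$ consists of cofree modules and its
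first two terms are contractible. So $M$ is absolutely acyclic.

Part~(c): by part~(b), the semiacyclic discrete $\U$-modules are exactly the
coacyclic ones. This settles the case of strict morphisms. For
$\mathrm A_\infty$-morphisms, the subcategory in question consists of
coacyclic comodules, so it meets $H^0(\sJ)$ in zero. It contains the image
under $G$ of every coacyclic $\U$-module, in particular of the cone
in~\eqref{replacement}. By~(V1), the quotient is $H^0(\sJ)$. The case of
contramodule coefficients is dual.

Part~(d): the projection $X\oplus\cone(\id_X)\to X$ is a strict homotopy
equivalence. Two homotopic closed morphisms $X\to Y$ are the composites of
one closed morphism $X\oplus\cone(\id_X)\to Y$ with two sections of this
projection. So each of the three localizations factors through the
corresponding homotopy category. For strict morphisms we get the first
category in~(b). For $\mathrm A_\infty$-morphisms we get~(a), because the
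cone of a semi-isomorphism is contractible by Lemma~\ref{contractible}.

The compact generator is $\U/\m\U$, by Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EP}
A.~I.~Efimov, L.~Positselski. Coherent analogues of matrix factorizations
and relative singularity categories. \textit{Algebra and Number Theory}
\textbf{9}, p.~1159--1292, 2015.

\bibitem{Gab}
P.~Gabriel. Des cat\'egories ab\'eliennes. \textit{Bull.\ Soc.\ Math.\
France} \textbf{90}, p.~323--448, 1962.

\bibitem{HMS}
D.~Husemoller, J.~C.~Moore, J.~Stasheff. Differential homological algebra
and homogeneous spaces. \textit{J.\ Pure Appl.\ Algebra} \textbf{5},
p.~113--185, 1974.

\bibitem{KS}
M.~Kashiwara, P.~Schapira. Categories and sheaves. Springer, 2006.

\bibitem{Kel}
B.~Keller. Deriving DG categories. \textit{Ann.\ Sci.\ \'Ecole Norm.\
Sup.~(4)} \textbf{27}, p.~63--102, 1994.

\bibitem{LL}
A.~Lehmann, W.~Lowen. Filtered derived categories of curved deformations.
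\texttt{arXiv:2402.08660}

\bibitem{LV}
W.~Lowen, M.~Van den Bergh. The curvature problem for formal and
infinitesimal deformations. \texttt{arXiv:1505.03698}

\bibitem{Mats}
H.~Matsumura. Commutative ring theory. Cambridge University Press, 1986.

\bibitem{Nee}
A.~Neeman. Triangulated categories. Princeton University Press, 2001.

\bibitem{PP}
A.~Polishchuk, L.~Positselski. Hochschild (co)homology of the second kind~I.
\textit{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{364}, p.~5311--5368, 2012.

\bibitem{Pkoszul}
L.~Positselski. Two kinds of derived categories, Koszul duality, and
comodule-contramodule correspondence. \textit{Mem.\ Amer.\ Math.\ Soc.}\
\textbf{212}, \#996, 2011. \texttt{arXiv:0905.2621}

\bibitem{Pweak}
L.~Positselski. Weakly curved $\mathrm A_\infty$-algebras over a topological
local ring. \textit{M\'em.\ Soc.\ Math.\ France} \textbf{159}, 2018.
\texttt{arXiv:1202.2697}

\bibitem{Pedg}
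L.~Positselski. Exact DG-categories and fully faithful triangulated
inclusion functors. \texttt{arXiv:2110.08237}

\bibitem{PS}
L.~Positselski, J.~\v S\v tov\'\i\v cek. Coderived and contraderived
categories of locally presentable abelian DG-categories.
\texttt{arXiv:2210.08237}

\end{thebibliography}
\end{document}
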